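\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\NA{\mathbb N}
\def\F{\mathfrak F}
\def\one{\mathbf 1}
\def\ba{\mathbf a}
\def\dG{\mathrm d\Gamma}
\def\dom{\operatorname{dom}}
\def\ran{\operatorname{ran}}
\def\Lip{\mathrm{Lip}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[The renormalized Lee model]{The renormalized Lee model: absence of
embedded eigenvalues and asymptotic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the renormalized three-dimensional Lee Hamiltonian has purely
absolutely continuous essential spectrum in every excitation sector and at every
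nonzero coupling. In particular there are no embedded eigenvalues, not even at
thresholds, and the only possible eigenvector in a sector is its ground state.
We also prove asymptotic completeness, so that the Hamiltonian is unitarily
equivalent to a direct sum of free fields, one for each sector that binds. The
proof is non-perturbative. The ground states are stable polynomials, and the
imaginary-time dynamics, taken modulo the ideal generated by a ground state,
obeys a maximum principle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Lee model \cite{Lee} describes a fixed two-level source which emits a boson
when it decays and absorbs one when it is excited. Let $\F_b$ be the bosonic Fock
space over $L^2(\RE^3)$ and let $H^\circ=\dG(|k|^2+m)$, $m>0$. For a point source
the Hamiltonian on $\F_b\oplus\F_b$ is formally
\[
 \begin{pmatrix}H^\circ&g\,a^*(1)\\ g\,a(1)&H^\circ+\mu\end{pmatrix},
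 \qquad g\neq0,
\]
and the gap $\mu$ needs an infinite renormalization. Cacciapuoti, Muscolino, Noja
and Posilicano \cite{CMNP} give an explicit construction of the resulting
self-adjoint operator $H_\mu$. It depends on $m$, $g$ and a renormalized gap
$\mu_g\in\RE$. It commutes with the excitation number $\mathcal N$, so
$H_\mu=\bigoplus_nH_\mu^{[n]}$, where $H_\mu^{[n]}$ acts on
\[
 X^{[0]}=\CO\oplus0,\qquad
 X^{[n]}=L^2_b(\RE^{3n})\oplus L^2_b(\RE^{3(n-1)}),\quad n\geq1 .
\]
Put $E_n:=\inf\sigma(H_\mu^{[n]})$. It is shown in \cite{CMNP} that the essential
spectrum of $H_\mu^{[n]}$ contains the half-lines starting at the thresholds
$E_r+(n-r)m$, $r<n$, and criteria are given for the absence and, when $n=2$, the
existence of discrete eigenvalues. The general HVZ formula, the number of bound
states and the scattering theory are left open there.

The purpose of this paper is to determine what lies inside the essential
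spectrum, and thereby to diagonalize $H_\mu$. The main difficulty is to exclude
embedded eigenvalues, that is, states with enough energy to emit bosons which
nevertheless never do so. There is no small parameter, and many channels may be
open. We collect the results in the following theorem.

\begin{theorem}[Spectrum and scattering]\label{main}
Let $m>0$, $g\neq0$ and $\mu_g\in\RE$ be arbitrary. There is
$n_*\in\NA_0\cup\{\infty\}$ such that the following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $n\geq1$,
\[
 \sigma_{\rm ess}(H_\mu^{[n]})=[E_{n-1}+m,+\infty).
\]
This closed half-line contains no eigenvalue of $H_\mu^{[n]}$, and there is no
singular continuous spectrum.
\item If $n\leq n_*$, then $E_n$ is the only eigenvalue of $H_\mu^{[n]}$. It is
simple, with normalized eigenvector $\Omega_n$. If $n>n_*$, then $H_\mu^{[n]}$
has no eigenvalue. The sequence $E_n$ is convex.
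\item Let $\Omega^\circ$ be the Fock vacuum and $f^t:=e^{-it(|k|^2+m)}f$. The
limits
\[
 W_r^\pm\,a^*(f_1)\cdots a^*(f_l)\Omega^\circ
 :=\lim_{t\to\pm\infty}e^{it(H_\mu-E_r)}a^*(f_1^t)\cdots a^*(f_l^t)\Omega_r
\]
exist and define unitary operators
$W^\pm:\bigoplus_{r\leq n_*}\F_b\to\F_b\oplus\F_b$, and
\[
 (W^\pm)^*H_\mu W^\pm=\bigoplus_{r\leq n_*}(H^\circ+E_r).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For the essential spectrum see Proposition~\ref{HVZ}, and for convexity see
Lemma~\ref{stab}. By convexity, the integers $n\geq1$ with $E_n<E_{n-1}+m$ form
an initial segment, which defines $n_*$. The assertions on eigenvalues are
Theorem~\ref{point}. Item (iii) is Theorem~\ref{AC}, and it implies the absence of
singular continuous spectrum.
\end{proof}

By \cite[Theorem~1.1]{CMNP}, $n_*=0$ if $\mu_g\geq m$, and $n_*=1$ if $\mu_g<m$
and $\pi^2g^2\leq\sqrt{m-E_1}$. In these cases $H_\mu$ is unitarily equivalent to
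$H^\circ$ and to $H^\circ\oplus(H^\circ+E_1)$, respectively. By the same theorem,
$n_*\geq2$ if $\mu_g<m$ and $\pi^2g^2/\sqrt{m-E_1}>\pi/(4-\pi)$. The full
Hamiltonian always has a ground state, since $E_n\to\infty$ and any minimizing
index is at most $n_*$.

Embedded eigenvalues are excluded in two steps. Measure energies in the $n$-th
sector from $nm$. First, an analyticity argument shows that no product of
annihilation operators can lower the energy of an eigenvector $\psi$. Hence an
excited eigenvector is orthogonal to all the vectors $a^*(f)^{n-s}\Omega_s$, for
some $s$. If vectors are viewed as polynomials, $\psi$ annihilates the ideal
generated by $\Omega_s$. This alone gives no contradiction: when only one channel
is open, it amounts to a single scalar condition. The second and main step shows
that, modulo the ideal generated by $\Omega_{r+1}$, the imaginary-time dynamics
preserves the positivity of a Wronskian, and that $\Omega_r$ is a positive
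solution. By comparison with this solution, $\psi$ also annihilates the ideal
generated by $\Omega_r$. Descending to the vacuum gives $\psi=0$.

We now compare with earlier work. The Lee model with a dilation-analytic cutoff
was studied by Weder \cite{We}. Asymptotic completeness is known for massive
Pauli--Fierz Hamiltonians with cutoff \cite{DG} and for the renormalized Nelson
model \cite{Am}. The Mourre theory used there gives local finiteness of the
eigenvalues away from thresholds, but does not exclude them. The usual tool for
excluding them, the Fermi golden rule, requires weak coupling; see \cite{HS,DJ}.
Multi-excitation bound states of two-level emitters are studied in \cite{SWGC}.
Among recent results on bound states in the continuum, Chang \cite{Ch} obtains a
no-go theorem for two photons and a single nonlinear mode, and \cite{WQ} treats
several excitations in waveguide models with delay. We know of no earlier result
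which excludes embedded eigenvalues between the many-body thresholds of the Lee
model.

Several ingredients are borrowed. The preservation of stability is in the spirit
of \cite{COSW,BBL}, and the description of interlacing by nonnegative Wronskians
is that of \cite{KPV}. Asymptotic fields are constructed as in \cite{HK,DG}. The
analyticity argument is of Reeh--Schlieder type, and the proof of completeness
uses the incoming and outgoing decomposition of Enss \cite{En}. We do not
determine $n_*$, and we do not study resonances.

The paper is organized as follows. Section~\ref{s:prelude} recalls the
Hamiltonian and proves the HVZ formula. Section~\ref{s:finite} develops the
maximum principle for finitely many field modes, with constants independent of
their number. Section~\ref{s:point} treats the point spectrum and
Section~\ref{s:AC} the scattering theory.

\section{Notation and definitions}

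\begin{itemize}
\item $\omega(k):=|k|^2$, $v:=|g|$ and $\mu_0:=\mu_g-m$. We work with
$H:=H_\mu-m\mathcal N$, its restrictions $H_n$ to $X^{[n]}$, and
$\epsilon_n:=E_n-nm$. Conjugating by $1\oplus(-1)$ if necessary, we take $g=-v$.
\item $\sigma_-(\psi_1\oplus\psi_2):=\psi_2\oplus0$, $\sigma_+:=\sigma_-^*$ and
$\Omega_0:=\Omega^\circ\oplus0$.
\item $a(f):=\int f(k)a_k\,dk$ is \emph{linear} in $f$, and
$a^*(f):=a(\bar f)^*$. The bounded map
$\ba:X^{[n]}\to L^2(\RE^3)\otimes X^{[n-1]}$ is $(\ba\psi)(k):=a_k\psi$.
Operator norms are taken on finite sums of sectors.
\item The components of $\psi\in X^{[n]}$ are normalized as
\[
 \psi_\downarrow(K):=\langle\Omega_0,a_{k_1}\cdots a_{k_n}\psi\rangle,\qquad
 \psi_\uparrow(K):=\langle\Omega_0,\sigma_-a_{k_1}\cdots a_{k_{n-1}}\psi\rangle,
\]
and $\hat K_j$ is $K$ with its $j$-th entry removed.
\item For $f\in\mathscr T:=C_c^\infty(\RE^3\setminus\{0\})$ put
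$j_f(t):=v\int fe^{-t\omega}dk$. Also put
$\Delta(t):=v^2\int e^{-t\omega}dk=v^2(\pi/t)^{3/2}$, so that
$\int_0^\infty\Delta(t)\min\{1,t\}\,dt<\infty$.
\item $P[y_1,\dots,y_l]$ is the symmetric multilinear form of a homogeneous
polynomial $P$ of degree $l$, and $\partial_u$ is the derivative in the direction
$u$. If $q$ is homogeneous of degree $r$ and $q(u)\neq0$, then $[Q/q]_u$ is the
unique polynomial $R$ with $\partial_u^r(Q-Rq)=0$. On each line parallel to $u$
it is the ordinary Euclidean quotient.
\item A real polynomial is \emph{stable} if it has no zero at which all variables
have positive imaginary part. Limits, partial derivatives and real
specializations of stable polynomials are stable or zero. If $a+bz+cw+dzw$ is
stable, then $bc\geq ad$. See \cite{Wa}.
\item Constants $c,C>0$ never depend on the cutoff $\Lambda$ introduced below.
\end{itemize}

\section{Prelude: the Hamiltonian and its essential spectrum}\label{s:prelude}

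We use three facts from \cite{CMNP}. First, by the description of the domain in
\cite[Section~4.4]{CMNP}, $\sigma_-$ maps $\dom(H_n)$ into $\dom(H_{n-1})$. It is
therefore bounded for the graph norms. Second, by the action given there,
$H\psi=E\psi$ implies, for almost every $K$,
\begin{align}
 (|K|^2-E)\psi_\downarrow(K)&=v\sum_j\psi_\uparrow(\hat K_j),\label{down}\\
 (|K|^2+\mu_0-E)\psi_\uparrow(K)
 &=v\int\Bigl(\psi_\downarrow(K,k)-\frac v{|k|^2}\,\psi_\uparrow(K)\Bigr)dk .
 \label{up}
\end{align}
Third, $H$ is a limit of regularized operators. For $\Lambda\in\NA$ set
\[
 v_\Lambda:=v\,1_{\{\omega\leq\Lambda\}},\qquad
 \omega_\Lambda:=2^{-\Lambda}\lceil2^\Lambda\omega\rceil,\qquad
 \mu_\Lambda:=\mu_0+\int v_\Lambda^2\,\omega_\Lambda^{-1}dk,
\]
\[
 H_\Lambda:=\dG(\omega_\Lambda)+\mu_\Lambda\sigma_+\sigma_-
 -\sigma_-a^*(v_\Lambda)-\sigma_+a(v_\Lambda).
\]
Completing the square gives $H_\Lambda\geq\min\{0,\mu_0\}$. In each sector,
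$H_\Lambda+m\mathcal N$ differs by $o(1)$ in norm from the operator with sharp
cutoff in \cite[Theorem~A.3]{CMNP}. Hence $H_\Lambda\to H$ in the norm resolvent
sense in each sector. In particular $e^{-tH}$, $t>0$, preserves positivity of the
components.

For $f\in\mathscr T$, $l\geq1$ and $\operatorname{Re}t\geq0$ we have the
pull-through formula
\begin{multline}\label{pull}
 a(f)^le^{-tH}=e^{-tH}a(e^{-t\omega}f)^l\\
 +l\int_0^tj_f(\tau)\,e^{-\tau H}\sigma_-\,a(e^{-\tau\omega}f)^{l-1}
 e^{-(t-\tau)H}d\tau .
\end{multline}
To obtain it, differentiate
$e^{-\tau H_\Lambda}a(e^{-\tau\omega_\Lambda}f)^le^{-(t-\tau)H_\Lambda}$,
integrate along the segment from $0$ to $t$, and let $\Lambda\to\infty$. For
$l=1$ and $t>0$ it reads
\begin{equation}\label{pull2}
 \ba\,e^{-tH}=e^{-t(\omega+H)}\ba
 +\int_0^t(ve^{-\tau\omega})\otimes e^{-\tau H}\sigma_-e^{-(t-\tau)H}d\tau .
\end{equation}
This integral converges in norm, since $\|ve^{-\tau\omega}\|_2=C\tau^{-3/4}$.

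\begin{proposition}\label{HVZ}
For $n\geq1$, $\epsilon_n\leq\epsilon_{n-1}$ and
$\sigma_{\rm ess}(H_n)=[\epsilon_{n-1},+\infty)$.
\end{proposition}
\begin{proof}
The inclusion $\supset$, and with it the inequality, follows from
\cite[Corollary~5.3]{CMNP}. Let $\psi_i$ be a normalized Weyl sequence at
$E<\epsilon_{n-1}$. Then $\psi_i=e^{-t(H-E)}\psi_i+o(1)$, and we apply
\eqref{pull2}. The first term contributes at most
$\sqrt n\,e^{-t(\epsilon_{n-1}-E)}$. In the second, the vectors
$ve^{-\tau\omega}$ can be approximated in $L^1((0,t);L^2)$ by vectors in a
finite-dimensional space. So for every $\eta>0$ there is a finite-rank projection
$\pi$ on $L^2(\RE^3)$ with
$\limsup_i\langle\psi_i,\dG(1-\pi)\psi_i\rangle\leq\eta$. Since
$1-\Gamma(\pi)\leq\dG(1-\pi)$ and $\Gamma(\pi)$ has finite rank on $X^{[n]}$, the
sequence cannot converge weakly to zero.
\end{proof}

\section{Finitely many modes: a maximum principle}\label{s:finite}

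\subsection{Stability of the ground states}
Let $\omega_j:=j2^{-\Lambda}$ for $1\leq j\leq\Lambda2^\Lambda$, and let $J_j$ be
$v^2$ times the volume of the shell $\{\omega_\Lambda=\omega_j\}$. For
$y=(y_j)$, let $f_y$ equal $vy_j$ on the $j$-th shell and $0$ elsewhere. The two
copies of the Fock space over these functions reduce $H_\Lambda$, and the
remaining modes are free. We identify a vector $\Psi$ in the $n$-th sector of this
subspace with the pair of polynomials
\[
 P(y)=\langle\Omega_0,e^{a(f_y)}\Psi\rangle,\qquad
 Q(y)=\langle\Omega_0,\sigma_-e^{a(f_y)}\Psi\rangle,
\]
which are homogeneous of degrees $n$ and $n-1$. Put $\one:=(1,\dots,1)$,
$\partial:=\partial_\one$, $\zeta(y):=\sum J_jy_j$ and
$D:=\sum\omega_jy_j\partial_{y_j}$. Then $-H_\Lambda=Y_1+Y_2+Y_3$, where
\begin{equation}\label{Y}
\begin{gathered}
 Y_1(P,Q)=(0,\partial P),\qquad Y_2(P,Q)=(\zeta Q,0),\\
 Y_3(P,Q)=-(DP,(D+\mu_\Lambda)Q).
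\end{gathered}
\end{equation}
By the Perron--Frobenius theorem, the lowest eigenvalue $\epsilon_n^\Lambda$ of
this finite matrix is simple. Its normalized eigenvector
$\Omega_n^\Lambda=(p_n,q_n)$ has strictly positive coefficients.

\begin{lemma}\label{stab}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\epsilon_n^\Lambda\to\epsilon_n$ as $\Lambda\to\infty$.
\item The maps $e^{tY_i}$, $t\geq0$, preserve the stability of $P+zQ$, also when
$P\not\equiv0$ and $Q$ depend on a further variable $w$. The polynomial
$p_{r+1}+zq_{r+1}+w(p_r+zq_r)$ is stable.
\item $p_n$ and $q_n$ have no common factor.
\item Let $f:=v1_{\{\omega\leq1\}}$, $\Phi_n:=f^{\otimes n}\oplus0$ and
$Z_n(t):=\langle\Phi_n,e^{-tH}\Phi_n\rangle$. Then $Z_n^2\geq Z_{n-1}Z_{n+1}$.
The sequence $\epsilon_n$ is convex.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) With $y=(1,0,\dots,0)$, commuting $a(f_y)$ through $H_\Lambda$ gives
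\[
 (\epsilon_{n-1}^\Lambda+\omega_1-\epsilon_n^\Lambda)
 \langle\Omega_{n-1}^\Lambda,a(f_y)\Omega_n^\Lambda\rangle
 =J_1\langle\Omega_{n-1}^\Lambda,\sigma_-\Omega_n^\Lambda\rangle>0 .
\]
Thus $\epsilon_n^\Lambda<\epsilon_{n-1}^\Lambda+\omega_1$. The free modes have
energy at least $\omega_1$, so $\epsilon_n^\Lambda$ is the bottom of the spectrum
of $H_\Lambda$ on all of $X^{[n]}$. Now use norm resolvent convergence and the
uniform lower bound.

(ii) $P+zQ$ is stable exactly when $P$ is stable and
$\operatorname{Im}(Q/P)\leq0$ on the product of upper half-planes. The map
$e^{tY_1}$ adds $t\,\partial P/P$ to $Q/P$, and
$\operatorname{Im}(\partial P/P)\leq0$ for stable $P$. The map $e^{tY_2}$
substitutes $z+t\zeta(y)$ for $z$, and $e^{tY_3}$ multiplies the variables by
positive numbers. By the Lie product formula, $e^{-tH_\Lambda}$ also preserves
stability. Apply it to $\zeta^{r+1}+w\zeta^r$, rescale $w$, normalize, and let
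$t\to\infty$.

(iii) Let $R$ be an irreducible common factor, of multiplicity $\alpha\geq1$ in
$p_n$ and $\beta\geq1$ in $q_n$. Since $p_n$ is positive at the coordinate unit
vectors, $R$ contains a pure power of every variable. The $\omega_j$ are
distinct, so $R$ does not divide $DR$. Hence $R$ has multiplicity exactly
$\alpha-1$ in $Dp_n$ and $\beta-1$ in $Dq_n$. The eigenvalue equations
\begin{equation}\label{eig}
 Dp_n=\epsilon_n^\Lambda p_n+\zeta q_n,\qquad
 Dq_n=(\epsilon_n^\Lambda-\mu_\Lambda)q_n+\partial p_n
\end{equation}
then give $\beta\leq\alpha-1$ and $\alpha\leq\beta$, a contradiction.

(iv) Write $f=f_y$, let $\ell$ be the linear form representing $\Phi_1$, and
define $Z_n^\Lambda$ using $H_\Lambda$. Apply $e^{-tH_\Lambda}$ to
$(\ell+w)^l$, and evaluate at this $y$ and at $z=0$. It follows that
$\sum_n\binom lnZ_n^\Lambda(t)w^{l-n}$ has only real zeros. By Newton's
inequalities, $Z_n^\Lambda(t)$ is log-concave in $n$. Letting $t\to\infty$ shows
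that $\epsilon_n^\Lambda$ is convex. Both properties survive as
$\Lambda\to\infty$.
\end{proof}

\subsection{Uniform bounds and a family of seminorms}\label{ss:bounds}
For the rest of this section fix $s\geq1$ with $\epsilon_s<\epsilon_{s-1}$. By
convexity, $\epsilon_r<\epsilon_{r-1}$ for $1\leq r\leq s$, so these numbers are
discrete eigenvalues. Along a subsequence, to which we restrict $\Lambda$, each
$\Omega_r^\Lambda$ converges to a ground state $\Omega_r$ of $H_r$. Its
components are nonnegative. By \eqref{down}, both are nonzero if $r\geq1$.

From now on $y$ is real and $\Lambda$ is large. Put
\[
 \|y\|:=\sum_jw_j|y_j|,\qquad w_j:=\frac{J_j}{1+\omega_j},
 \qquad\text{so that}\quad\sum_j\frac{w_j}{\omega_j}\leq C .
\]
With $a_K:=a_{k_1}\cdots a_{k_l}$ one has
\[
 \Bigl(H_\Lambda+\sum_i\omega_\Lambda(k_i)-\epsilon_r^\Lambda\Bigr)
 a_K\Omega_r^\Lambda=\sum_iv_\Lambda(k_i)\,\sigma_-a_{\hat K_i}\Omega_r^\Lambda ,
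\]
and $H_\Lambda-\epsilon_r^\Lambda\geq c$ in the sectors below $r$. Induction on
$l$ gives
$\|a_K\Omega_r^\Lambda\|\leq C\prod_iv_\Lambda(k_i)/(1+\omega_\Lambda(k_i))$.
Therefore
\begin{equation}\label{multi}
 |p_r[y^1,\dots,y^r]|\leq C\prod_i\|y^i\|,\qquad
 |q_r[y^1,\dots,y^{r-1}]|\leq C\prod_i\|y^i\| .
\end{equation}
Let $u_j:=1$ if $\omega_j\leq\varrho$ and $u_j:=0$ otherwise. If the integer
$\varrho$ is large and $\delta>0$ is small, both independent of $\Lambda$, then
the convergence of $\Omega_r^\Lambda$ and \eqref{multi} give
\begin{equation}\label{ball}
 q_r(u)\geq c,\qquad p_r\geq c\ \text{ on }\ B:=\{y:\|y-u\|\leq\delta\},
 \qquad1\leq r\leq s .
\end{equation}

The next lemma provides the weights for the maximum principle. Their prototype is
the oscillation of the numbers $0,y_1,y_2,\dots$. The low frequencies are treated
separately in order to reach eigenvalues located at thresholds.

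\begin{lemma}\label{semi}
There are a dyadic $\omega_*\in(0,1)$, independent of $\Lambda$, and seminorms
$M_t$, $t\geq0$, with the following properties. Put
$\|y\|_\sharp:=\|y\|+\max_{\omega_j\geq\omega_*}|y_j|$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M_0(y)\geq\max_{\omega_j\geq\omega_*}|y_j|$, and
$M_t(e^{-\tau\omega}y)\leq M_{t+\tau}(y)$ for $\tau\geq0$.
\item $M_t(y)\leq C\|y\|_\sharp$ and $\int_0^\infty M_t(y)\,dt\leq C\max_j|y_j|$.
\item Let $p$ be homogeneous and stable, with no zero in $B$. If
$p(y+x\one)=0$, then $M_t(y+x\one)\leq M_t(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $j$ \emph{low} if $\omega_j<\omega_*$ and \emph{high} otherwise. Put
$\beta:=2/\delta$ and $\eta:=\sum_{\rm low}w_j/\omega_j$. Since $|k|^{-2}$ is
locally integrable, we can fix $\omega_*$ so that $8\varrho\beta\eta\leq1$. Note
that $\sum_{\rm low}w_j\leq\eta$. Let $y_*$ be the coordinate of frequency
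$\omega_*$, and define
\begin{gather*}
 d_j(y):=|y_j-y_*|\quad(j\text{ low}),\qquad
 b(y):=\beta\sum_{\rm low}w_jd_j(y),\\
 \alpha_\pm(y):=\max_{\rm high}\bigl(\pm y_j+b(y)u_j\bigr),\qquad
 N:=\max\{\alpha_+,0\}+\max\{\alpha_-,0\}.
\end{gather*}
Then $N$ is a seminorm and $N(y)\geq\max_{\rm high}|y_j|$. Along the flow
$\dot y_j=-\omega_jy_j$, upper right derivatives satisfy
$\dot d_j\leq-\omega_jd_j+\omega_*N$. Hence $\dot b\leq\beta\eta\omega_*N$. Also
\[
 \tfrac d{dt}(\pm y_j+bu_j)
 \leq-\omega_j(\pm y_j+bu_j)+\varrho b+\beta\eta\omega_*N .
\]
So $(N,d_j)$ is a subsolution of the order-preserving linear system
\[
 \dot\nu=-\tfrac12\omega_*\nu+2\varrho\beta\sum_{\rm low}w_j\gamma_j,\qquad
 \dot\gamma_j=-\omega_j\gamma_j+\omega_*\nu .
\]
Define $M_t(y):=\nu(t)$ for the solution with initial data $(N(y),d_j(y))$. This
is a combination of $N$ and the $d_j$ with nonnegative coefficients, and (i)
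follows by comparison.

The derivative of $\nu+2\varrho\beta\sum_{\rm low}w_j\gamma_j/\omega_j$ is at most
$-\omega_*\nu/4$, which gives the second bound in (ii). With
$\bar\nu:=\sup_t\nu$ we have
$\gamma_j\leq\gamma_j(0)+\omega_*\bar\nu/\omega_j$, and so
\[
 \bar\nu\leq N(y)+4\varrho\,b(y)/\omega_*+4\varrho\beta\eta\,\bar\nu .
\]
This gives the first bound.

For (iii) we use G\aa rding's theorem \cite{Ga}: the component $\mathcal C$ of
$\{p\neq0\}$ containing the open positive orthant is an open convex cone. It
contains $B$, and it is invariant under the addition of nonnegative vectors. On
the line $y+x\one$ the $d_j$ and $b$ are constant. Moreover
$\alpha_++\alpha_-\geq0$, and $N$ is minimal for
$-\alpha_+(y)\leq x\leq\alpha_-(y)$. It remains to show that $p$ has no zero
outside this interval. If $x>\alpha_-(y)$, then $y_j+x>bu_j$ for all high $j$,
and in particular $y_*+x>0$. If $b=0$, then $y+x\one$ is strictly positive. If
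$b>0$, then $y+x\one\geq by'$, where $y'_j:=u_j$ for high $j$ and
$y'_j:=(y_j-y_*)/b$ for low $j$. Here $\|y'-u\|\leq\beta^{-1}+\eta\leq\delta$. In
both cases $y+x\one\in\mathcal C$. For $x<-\alpha_+(y)$, replace $y$ by $-y$.
\end{proof}

\subsection{The dynamics modulo a ground state}
The main result of this section is the following proposition.

\begin{proposition}\label{quot}
Let $0\leq r<s$ and $n>r$. Let $\mathcal J$ be the space of multiples
$(Rp_{r+1},Rq_{r+1})$ in the $n$-th sector. Let $G$ be a real homogeneous
polynomial of degree $n-r$ with $|G|\leq M_0^{n-r}$. Then there is a smooth real
curve $\Psi_t$ in the $n$-th sector such that
\[
 \Psi_0-G\Omega_r^\Lambda\in\mathcal J,\qquad
 \dot\Psi_t+(H_\Lambda-\epsilon_r^\Lambda)\Psi_t\in\mathcal J .
\]
Moreover, for each $t\geq0$ some
$\widetilde\Psi_t=(\widetilde P_t,\widetilde Q_t)\in\Psi_t+\mathcal J$ satisfies
\begin{equation}\label{rep}
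 |\widetilde P_t(y)|+|\widetilde Q_t(y)|
 \leq C\bigl(M_t(y)+M_t(u)\bigr)^{n-r},\qquad\|y\|\leq1,
\end{equation}
with $C$ independent of $t$ and $\Lambda$.
\end{proposition}

Its proof rests on a statement in one variable.

\begin{lemma}\label{line}
Let $p$ be a real polynomial of degree $r+1$ with simple real zeros $x_i$, all
contained in a nondegenerate compact interval $I$. For $t\geq0$ let $q$ be given
by $q/p=\sum_i(\rho_i+t)/(x-x_i)$, where $\rho_i>0$. Let $P,Q$ be real
polynomials with $\deg P\leq n$ and $\deg Q<r$, where $n\geq r$. Suppose that
\[
 \dot P=-Rp,\qquad\dot Q=P'-Rq,
\]
where $R$ is the quotient of $P'$ by $q$. If $W:=Pq-Qp$ is nonnegative on $I$ at
$t=0$, then it is so for all $t\geq0$.
\end{lemma}
\begin{proof}
The zeros $\xi_j$ of $q$ are simple and lie strictly between the $x_i$. Since
$(q/p)'<0$, we have $pq'<0$ at each $\xi_j$. The map $(P,Q)\mapsto W$ is a
bijection onto the polynomials of degree at most $n+r$. Now $\dot q=p'$, so
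$\dot W=Pp'-P'p=-p^2(P/p)'$. Write $P/p=W/(pq)+Q/q$ and expand $Q/q$ in partial
fractions. This gives
\[
 \dot W=\mathcal L_tW:=-p^2\Bigl(\frac W{pq}\Bigr)'
 +p^2\sum_j\frac{W(\xi_j)}{|pq'|(\xi_j)\,(x-\xi_j)^2}.
\]
Suppose that $W\geq0$ on $I$ and $W(x_*)=0$ for some $x_*\in I$. We claim that
$\mathcal L_tW(x_*)\geq0$. The sum is nonnegative, since a term with $\xi_j=x_*$
is absent. If $q(x_*)\neq0$, the first term equals $-pW'/q$ at $x_*$. This
vanishes in the interior of $I$. It is nonnegative at the endpoints, because
$p/q\geq0$ at the right one and $p/q\leq0$ at the left one. If $q(x_*)=0$, then
$x_*$ is interior, and the first term equals $-pW''/(2q')\geq0$. This proves the
claim.

On a bounded time interval choose $\kappa>\sup_{t}\max_I|\mathcal L_t1|$. For
$\eta>0$, the function $W+\eta e^{\kappa t}$ would have a strictly positive time
derivative at its first zero in $I$. So it has no zero. Let $\eta\to0$.
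\end{proof}

\begin{proof}[Proof of Proposition~\ref{quot}]
\emph{Step 1: the flows.} Consider real vectors $\Omega=(p,q)$,
$\Psi^*=(P^*,Q^*)$ and $\Psi=(P,Q)$ in the sectors $r+1$, $r$ and $n$, with
$q(\one)\neq0$ and $\partial^rQ=0$. Put
$\Pi_\Omega(P,Q):=(P,Q)-[Q/q]_\one\,\Omega$. For $i=1,2,3$ consider the smooth
vector field
\[
 \dot\Omega=Y_i\Omega,\qquad\dot\Psi^*=Y_i\Psi^*,\qquad
 \dot\Psi=\Pi_\Omega Y_i\Psi .
\]
Add a clock variable $\tau$, which has speed one for $i=3$ and speed zero
otherwise. Start from $\Omega_{r+1}^\Lambda$, $\Omega_r^\Lambda$,
$\Pi_\Omega(G\Omega_r^\Lambda)$ and $\tau=0$. Under the sum of the three fields,
$\Omega$ and $\Psi^*$ are only multiplied by exponentials, and $\Psi$ solves a
linear equation. We define $\Psi_t:=e^{t\epsilon_r^\Lambda}\Psi(t)$. It has the
first two required properties.

\emph{Step 2: comparison.} Put $W:=Pq-Qp$ and $W^*:=P^*q-Q^*p$. We claim that
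\begin{equation}\label{comp}
 |W(y)|\leq W^*(y)\,M_\tau(y)^{n-r}\qquad\text{for all real }y
\end{equation}
along this trajectory. By Lemma~\ref{stab}(ii), $W^*\geq0$, and this remains true
under each of the three flows. Initially $W=GW^*$, so \eqref{comp} holds. By the
Lie product formula for vector fields, it suffices to show that each flow
preserves \eqref{comp} near a compact piece of the trajectory. There $p$ and $q$
are coprime with positive coefficients, and $p$ has no zero in $B$, because these
are open conditions.

Adding a multiple of $\Omega$ to $\dot\Psi$ does not affect $\dot W$. Hence the
second flow leaves $W$ and $W^*$ unchanged. The third replaces $W(y)$ by
$e^{-t\mu_\Lambda}W(e^{-t\omega}y)$, and likewise $W^*$. It preserves
\eqref{comp} by Lemma~\ref{semi}(i).

For the first flow, $p$ is constant. Restrict all polynomials to a line
$y+x\one$. For generic $y$, the restrictions of $p$ and $q$ are coprime and
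$p(y)\neq0$. By stability, $q/p$ then has $r+1$ simple real poles with positive
residues. Let $I$ be the convex hull of these poles and $0$. By
Lemma~\ref{semi}(iii) and convexity, $M_\tau(y+x\one)\leq M_\tau(y)$ on $I$. So
Lemma~\ref{line} applies to the restrictions of
$M_\tau(y)^{n-r}\Psi^*\pm\Psi$, with $y$ fixed. Evaluating at $x=0$ gives
\eqref{comp} for generic $y$, and hence for all $y$.

Thus, with $(p,q)=(p_{r+1},q_{r+1})$ and $\Psi_t=(P_t,Q_t)$,
\begin{equation}\label{wr}
 |P_tq-Q_tp|\leq(p_rq-q_rp)\,M_t^{n-r}.
\end{equation}

\emph{Step 3: a bounded representative.} Put
$\widetilde\Psi_t:=\Psi_t-[Q_t/q]_u(p,q)$. It also satisfies \eqref{wr}. Let
$\|y\|\leq1$, restrict to the line $y+xu$, and write
$S:=(M_t(y)+M_t(u))^{n-r}$. The zeros $\xi_j$ of $q$ on this line are real by
stability. By \eqref{multi} and \eqref{ball} they lie in a fixed interval
$[-C_0,C_0]$. Step 2 shows that $q$ has no repeated factor. So for generic $y$
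the $\xi_j$ are simple and are not zeros of $p$. Then \eqref{wr} gives
$|\widetilde Q_t(\xi_j)|\leq CS|q_r(\xi_j)|$.

Since $q+wq_r$ is stable, the residues $q_r(\xi_j)/q'(\xi_j)$ are nonnegative.
Their sum is $q_r(u)/q(u)\leq C$. Lagrange's formula
\[
 \widetilde Q_t(x)=\sum_j\frac{\widetilde Q_t(\xi_j)}{q'(\xi_j)}\,
 \frac{q(x)}{x-\xi_j}
\]
therefore gives $|\widetilde Q_t|\leq CS$ for $|x|\leq C_0+2$. (If $r=0$, then
$\widetilde Q_t=0$.) On $[C_0+1,C_0+2]$ we have $q\geq c$, so \eqref{wr} gives
$|\widetilde P_t|\leq CS$ there. As $\deg\widetilde P_t\leq n$, such a bound also
holds at $x=0$. By continuity, \eqref{rep} holds for all $\|y\|\leq1$.
\end{proof}

\section{Point spectrum}\label{s:point}

\begin{theorem}\label{point}
Let $n\geq1$. If $\epsilon_n<\epsilon_{n-1}$, then $\epsilon_n$ is the only
eigenvalue of $H_n$, and it is simple. If $\epsilon_n=\epsilon_{n-1}$, then $H_n$
has no eigenvalue.
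\end{theorem}

The proof occupies this section. Throughout, $\psi\in X^{[n]}$ satisfies
$H\psi=E\psi$. Since $H$ commutes with complex conjugation, we take $\psi$ real.

\subsection{Annihilation does not lower the energy of an eigenvector}
Put $\sigma(t):=e^{itH}\sigma_-e^{-itH}$ and $\hat\jmath_f(t):=j_f(-it)$. For
$f\in\mathscr T$, formula \eqref{pull} gives
\begin{equation}\label{real}
 a_t(f):=e^{itH}a(e^{it\omega}f)e^{-itH}
 =a(f)+i\int_0^t\hat\jmath_f(\tau)\sigma(\tau)\,d\tau .
\end{equation}
Here $\hat\jmath_f(t)=\int e^{it\omega}\varphi(\omega)\,d\omega$ with
$\varphi\in C_c^\infty(0,\infty)$, and every such $\varphi$ comes from a radial
$f$ with the corresponding support. So the limits
$a_\pm(f):=\lim_{t\to\pm\infty}a_t(f)$ exist in norm, and
\begin{equation}\label{inter}
 e^{itH}a_\pm(f)e^{-itH}=a_\pm(e^{-it\omega}f).
\end{equation}
The map $f\mapsto a(f)\psi$ is compact and $e^{it\omega}f\rightharpoonup0$.
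Therefore $a_\pm(f)\psi=0$.

\begin{lemma}\label{closed}
Let $\mathcal K$ be the closed span of the vectors
$\sigma(t_1)\cdots\sigma(t_l)\psi$, $l\geq0$. Then $\mathcal K$ reduces $H$, it
is invariant under $\sigma_-$ and all $a(f)$, and $H\geq E$ on $\mathcal K$.
\end{lemma}
\begin{proof}
Invariance under $e^{itH}$ and $\sigma_-$ is clear. Let
$V=\sigma(t_1)\cdots\sigma(t_l)$. Since $a_t(f)$ commutes with $\sigma(t)$,
formula \eqref{real} gives
\begin{equation}\label{ret}
 a_\pm(f)V\psi=[a_\pm(f),V]\psi
 =\pm i\int_\RE\hat\jmath_f(t)\,C_\pm(t)\psi\,dt,
\end{equation}
where
\[
 C_\pm(t):=\sum_{j:\ \pm(t-t_j)>0}
 \sigma(t_1)\cdots[\sigma(t),\sigma(t_j)]\cdots\sigma(t_l).
\]
Hence $\mathcal K$ is invariant under $a_\pm(f)$, and by \eqref{real} under
$a(f)$.

We prove by induction on $l$ that $V\psi\in\ran1_{[E,\infty)}(H)$. For $l=1$ this
follows from
\[
 0=(a_+(f)-a_-(f))\psi=2\pi i\,\varphi(E-H)\sigma_-\psi .
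\]
Suppose that it holds for $V$. Let $\eta>0$ and
$\Phi\in\ran1_{(-\infty,E-\eta]}(H)$. If $f$ is supported in $\{\omega<\eta\}$,
then by \eqref{inter} the operators $a_\pm(f)$ lower the energy by less than
$\eta$. Thus $\langle\Phi,a_\pm(f)V\psi\rangle=0$. By \eqref{ret}, the Fourier
transforms of the bounded functions $\langle\Phi,C_\pm(t)\psi\rangle$ vanish on
an interval. These functions are supported on half-lines, so their Fourier
transforms are boundary values of functions analytic in a half-plane. Hence they
vanish identically. Since $C_+(t)+C_-(t)=[\sigma(t),V]$ for almost every $t$, we
obtain
\[
 \langle\Phi,\sigma(t)V\psi\rangle=\langle\Phi,V\sigma(t)\psi\rangle .
\]
As a function of $t$, the left side has frequencies in $(-\infty,-\eta]$. By the
case $l=1$, the right side has frequencies in $[0,\infty)$. So both sides vanish,
which completes the induction.
\end{proof}

\subsection{Time kernels}
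Call a function $A$ on $[0,\infty)^l$ a \emph{kernel} if it is symmetric, bounded
and Lipschitz, and vanishes whenever two arguments vanish. Write $\|A\|_\Lip$ for
the sum of its supremum norm and its Lipschitz constant. Put $A^0:=A(0,\cdot)$
and $\partial_\Sigma:=\sum_i\partial_{t_i}$.

With $L:=H-E$, define for $0\leq t_1\leq\dots\leq t_n$
\[
 F(t):=\bigl\langle\Omega_0,e^{-t_1L}\sigma_-e^{-(t_2-t_1)L}\sigma_-\cdots
 e^{-(t_n-t_{n-1})L}\sigma_-\psi\bigr\rangle,
\]
and extend $F$ symmetrically. By Lemma~\ref{closed}, $e^{-tL}$ is a contraction
on $\mathcal K$, also in the graph norm. Moreover $\sigma_-$ is bounded in the
graph norm and $\sigma_-^2=0$. Hence $F$ is a kernel, and
$\partial_\Sigma F=EF$. Applying \eqref{pull} to $\psi$ and letting $t\to\infty$
gives
\begin{equation}\label{iter}
 a(f)^l\psi=l\int_0^\infty j_f(\tau)\,e^{-\tau L}\sigma_-
 a(e^{-\tau\omega}f)^{l-1}\psi\,d\tau .
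\end{equation}
By iteration,
\begin{equation}\label{lap}
\begin{aligned}
 \psi_\downarrow(K)&=v^n\int F(t)\,e^{-\sum t_i|k_i|^2}dt,\\
 \psi_\uparrow(K)&=v^{n-1}\int F^0(t)\,e^{-\sum t_i|k_i|^2}dt .
\end{aligned}
\end{equation}
Insert this in \eqref{up} and use uniqueness of the Laplace transform. We find,
almost everywhere,
\begin{equation}\label{Feq}
 (\partial_\Sigma+\mu_0-E)F^0
 =\int_0^\infty\Delta(\tau)\bigl(F(\tau,\cdot)-F^0\bigr)d\tau .
\end{equation}

Kernels let us test the model with finitely many modes against $\psi$. Assume the
setting of Subsection~\ref{ss:bounds}. Let $\tn P$ be the supremum of $|P|$ on
$\{\|y\|_\sharp\leq1\}$, and $\tn{(P,Q)}:=\tn P+\tn Q$. Put
$y(t):=(e^{-t\omega_j})_j$. Since $\omega_\Lambda\geq\omega$,
\[
 \|y(t)\|_\sharp\leq h(t):=e^{-t\omega_*}
 +v^2\int\frac{e^{-t\omega}}{1+\omega}\,dk,\qquad h\in L^1(0,\infty).
\]
Also $\Delta_\Lambda(t):=\zeta(y(t))$ is at most $\Delta(t)$ and converges to it.
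For a bounded symmetric function $A$, and for a kernel $A$ respectively, define
\[
 \langle A,P\rangle:=\int A(t)\,P[y(t_1),\dots,y(t_l)]\,dt,\qquad
 \lambda_A(P,Q):=\langle A,P\rangle+\langle A^0,Q\rangle .
\]
By polarization, $|\langle A,P\rangle|\leq C\|A\|_\infty\tn P$. The operator $D$
acts on $P[y(t_1),\dots,y(t_l)]$ as $-\partial_\Sigma$. For a kernel $A$,
integration by parts gives
\[
 \langle A,DP\rangle=\langle\partial_\Sigma A,P\rangle
 +\langle A^0,\partial P\rangle,\qquad
 \langle A^0,DQ\rangle=\langle\partial_\Sigma A^0,Q\rangle .
\]
Using \eqref{Y} and $\mu_\Lambda=\mu_0+\int_0^\infty\Delta_\Lambda$, we obtain
\begin{multline*}
 \lambda_A(H_\Lambda(P,Q))=\langle\partial_\Sigma A,P\rangle\\
 +\Bigl\langle(\partial_\Sigma+\mu_0)A^0
 -\int_0^\infty\Delta_\Lambda(\tau)\bigl(A(\tau,\cdot)-A^0\bigr)d\tau,\,
 Q\Bigr\rangle .
\end{multline*}
Similarly
$\lambda_A(0,\zeta R)=\langle\int\Delta_\Lambda(\tau)A(0,\tau,\cdot)\,d\tau,
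R\rangle$. Both $A(\tau,\cdot)-A^0$ and $A(0,\tau,\cdot)$ are bounded by
$2\|A\|_\Lip\min\{1,\tau\}$. Consequently
\begin{equation}\label{lamA}
\begin{aligned}
 |\lambda_A(\Psi)|+|\lambda_A(H_\Lambda\Psi)|&\leq C\|A\|_\Lip\tn\Psi,\\
 |\lambda_A(0,\zeta R)|&\leq C\|A\|_\Lip\tn R .
\end{aligned}
\end{equation}
By \eqref{Feq} we also have, as $\Lambda\to\infty$,
\begin{equation}\label{lamF}
 |\lambda_F((H_\Lambda-E)\Psi)|\leq o(1)\,\tn\Psi .
\end{equation}

\subsection{Descent}

\begin{proposition}\label{descent}
Let $0\leq r<s\leq n$, with $s$ as in Subsection~\ref{ss:bounds}, and let
$E\leq\epsilon_r$. If $\langle\Omega_{r+1},a(f)^{n-r-1}\psi\rangle=0$ for all
$f\in\mathscr T$, then $\langle\Omega_r,a(f)^{n-r}\psi\rangle=0$ for all
$f\in\mathscr T$.
\end{proposition}
\begin{proof}
\emph{Step 1: the hypothesis in terms of kernels.} Define the product of pairs by
$(R_0,R_1)\cdot(p,q):=(R_0p,\,R_0q+R_1p)$. For $i\leq s$ and $R$ in the sector
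$n-i$ we have $\lambda_F(R\cdot\Omega_i^\Lambda)=\lambda_{A_i^\Lambda}(R)$, with
the kernel
\begin{multline*}
 A_i^\Lambda(t):=\int F(\tau,t)\,p_i[y(\tau_1),\dots,y(\tau_i)]\,d\tau\\
 +\int F(0,\tau,t)\,q_i[y(\tau_1),\dots,y(\tau_{i-1})]\,d\tau .
\end{multline*}
The multilinear forms converge pointwise as $\Lambda\to\infty$. By \eqref{multi}
they are dominated by $C\prod h(\tau_j)$. So $A_i^\Lambda$ converges in
$\|\cdot\|_\Lip$ to a kernel $A_i$. By \eqref{lap},
\[
 \langle\Omega_i,a(f)^{n-i}\psi\rangle=\int A_i(t)\prod_lj_f(t_l)\,dt .
\]
The hypothesis thus says that $A_{r+1}=0$, and we must prove that $A_r=0$. Write
$A:=A_{r+1}^\Lambda$ and $\Omega=(p,q):=\Omega_{r+1}^\Lambda$. Then
$\|A\|_\Lip\to0$.

\emph{Step 2: a functional which annihilates the ideal exactly.} Dividing twice
by $p$, write each $\Psi$ in the $n$-th sector uniquely as
\[
 \Psi=(\widehat P,\widehat Q)+R\cdot\Omega,\qquad
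 \partial_u^{r+1}\widehat P=\partial_u^{r+1}\widehat Q=0 .
\]
Put $\mathcal Q\Psi:=R=(R_0,R_1)$. By \eqref{multi} and \eqref{ball}, division by
$p$ along $u$ is bounded in $\tn\cdot$ uniformly in $\Lambda$. Define
\[
 \theta(\Psi):=\lambda_F(\widehat P,\widehat Q)
 =\lambda_F(\Psi)-\lambda_A(\mathcal Q\Psi).
\]
Then $|\theta(\Psi)-\lambda_F(\Psi)|\leq o(1)\tn\Psi$. From \eqref{Y} and
\eqref{eig} we have the product rule
\begin{equation}\label{prod}
 H_\Lambda(R\cdot\Omega)
 =\bigl((H_\Lambda+\epsilon_{r+1}^\Lambda)R\bigr)\cdot\Omega+(0,2\zeta R_1q).
\end{equation}
The space $\mathcal J$ consists of the products with $R_1=0$. Hence both $\theta$
and $\theta\circ H_\Lambda$ vanish on $\mathcal J$. We claim that
\begin{equation}\label{theta}
 |\theta((H_\Lambda-E)\Psi)|\leq o(1)\,\tn\Psi .
\end{equation}
By \eqref{lamA} and \eqref{lamF}, it suffices to estimate $\lambda_A$ on
\[
 \mathcal QH_\Lambda\Psi=\mathcal QH_\Lambda(\widehat P,\widehat Q)
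 +(H_\Lambda+\epsilon_{r+1}^\Lambda)R+\bigl(0,2[\zeta R_1q/p]_u\bigr).
\]
The middle term is covered by \eqref{lamA}. For the first, the components of
$H_\Lambda(\widehat P,\widehat Q)$ have degree at most $r+1$ along $u$. Their
leading coefficients give
\[
 \mathcal QH_\Lambda(\widehat P,\widehat Q)=\frac1{r!\,p(u)}\,\partial_u^r
 \bigl(\partial_{\omega u}\widehat P-\zeta(u)\widehat Q,\
 \partial_{\omega u}\widehat Q\bigr).
\]
This has norm at most $C\tn\Psi$, because $\|u\|_\sharp$, $\|\omega u\|_\sharp$
and $\zeta(u)$ are bounded. For the last term write $R_1q=S_0p+S_1$ with
$\partial_u^{r+1}S_1=0$. Then
\[
 [\zeta R_1q/p]_u=\zeta S_0+\frac{\zeta(u)}{r!\,p(u)}\,\partial_u^rS_1,
\]
and \eqref{lamA} applies to both summands. This proves \eqref{theta}.

\emph{Step 3: comparison of decay rates.} Let $f\in\mathscr T$ be real and
supported in $\{\omega>\omega_*\}$, with $v\|f\|_1\leq1$. Put
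$G(y):=(\int ff_y\,dk)^{n-r}$. By Lemma~\ref{semi}(i), Proposition~\ref{quot}
applies to $G$. By Lemma~\ref{semi}(ii), $\tn{\widetilde\Psi_\tau}\leq C$ for all
$\tau$. Put
\[
 \phi(\tau):=\theta(\Psi_\tau)=\theta(\widetilde\Psi_\tau)
 =\lambda_F(\widetilde\Psi_\tau)+o(1).
\]
By \eqref{theta}, uniformly in $\tau$,
\[
 \dot\phi=-\theta\bigl((H_\Lambda-\epsilon_r^\Lambda)\widetilde\Psi_\tau\bigr)
 =(\epsilon_r-E)\phi+o(1).
\]
Since $\epsilon_r-E\geq0$, it follows for each fixed $T$ that
\begin{equation}\label{avg}
 |\phi(0)|\leq\frac1T\int_0^T|\lambda_F(\widetilde\Psi_\tau)|\,d\tau+o(1).
\end{equation}
Polarize \eqref{rep} on the vectors $y(t_i)/h(t_i)$. This gives
\begin{multline*}
 \bigl|\widetilde P_\tau[y(t_1),\dots,y(t_n)]\bigr|\\
 \leq C\prod_ih(t_i)\,
 \min\Bigl\{1,\ M_\tau(u)+\sum_i\frac{M_\tau(y(t_i))}{h(t_i)}\Bigr\},
\end{multline*}
and similarly for $\widetilde Q_\tau$. By Lemma~\ref{semi}(ii), the mean of the
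minimum over $\tau\in[0,T]$ is at most
$\min\{1,CT^{-1}(1+\sum_ih(t_i)^{-1})\}$. Since $F$ is bounded and $h\in L^1$,
the mean in \eqref{avg} tends to zero as $T\to\infty$, uniformly in $\Lambda$.
Hence $\phi(0)\to0$ as $\Lambda\to\infty$. On the other hand
\[
 \phi(0)=\lambda_F(G\Omega_r^\Lambda)+o(1)
 \longrightarrow\int A_r(t)\prod_lj_f(t_l)\,dt .
\]
So the Laplace transform of $A_r$ vanishes on $(\omega_*,\infty)^{n-r}$, and
$A_r=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{point}}
If $E>0$, then $\mathcal K$ is orthogonal to $\Omega_0$. Hence $F=0$ and
$\psi=0$.

Suppose that $\epsilon_n<E\leq0$. Let $s$ be the first index with
$\epsilon_s<E$. Then $1\leq s\leq n$ and $\epsilon_s<E\leq\epsilon_{s-1}$. By
Lemma~\ref{closed}, $\langle\Omega_s,a(f)^{n-s}\psi\rangle=0$ for all $f$.
Applying Proposition~\ref{descent} with $r=s-1,\dots,0$ gives
$\psi_\downarrow=0$. By \eqref{lap}, $\psi=0$. So the only possible eigenvalue is
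$\epsilon_n$.

If $E=\epsilon_n<\epsilon_{n-1}$ and $\psi\perp\Omega_n$, the same descent with
$s=n$ gives $\psi=0$. Thus $\epsilon_n$ is simple.

Finally, suppose that $E=\epsilon_n=\epsilon_{n-1}$ is an eigenvalue. Let $r<n$
be the first index with $\epsilon_r=E$. Then $E$ is also an eigenvalue of $H_r$.
Since the semigroup preserves positivity, ground states may be chosen
nonnegative. By the analyticity in \eqref{lap}, their $\downarrow$ components are
then positive almost everywhere. Hence $e^{tE}Z_r(t)$ and $e^{tE}Z_n(t)$ have
positive limits as $t\to\infty$. By Lemma~\ref{stab}(iv), so does
$e^{tE}Z_{r+1}(t)$. Thus $H_{r+1}$ has a nonzero ground state $\psi'\geq0$ at
energy $E$, and $\psi'_\uparrow\neq0$ by \eqref{down}. Formula \eqref{iter} gives
\[
 \langle\Omega_r,a(f)\psi'\rangle
 =\langle\Omega_r,\sigma_-\psi'\rangle\int\frac{v\,f(k)}{|k|^2}\,dk,\qquad
 \langle\Omega_r,\sigma_-\psi'\rangle>0 .
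\]
The left side is bounded by $C\|f\|_2$, whereas $|k|^{-2}\notin L^2(\RE^3)$. This
contradiction completes the proof.\qed

\section{Asymptotic completeness}\label{s:AC}

\begin{theorem}\label{AC}
The operators $W^\pm$ of Theorem~\ref{main} exist, are unitary, and intertwine
$H_\mu$ with $\bigoplus_{r\leq n_*}(H^\circ+E_r)$.
\end{theorem}
\begin{proof}
We treat the sign $+$. By density, $a_t(f)$ converges in norm on each sector for
every $f\in L^2$. The limits $a_+(f)$ and their adjoints satisfy the canonical
commutation relations and \eqref{inter}. Let $\mathcal V$ be the common kernel of
the $a_+(f)$. It reduces $H$ and $\mathcal N$, and it contains the $\Omega_r$.
Applying asymptotic creation operators to $\mathcal V$ defines an intertwining
isometry on $\mathcal V\otimes\F_b$. It is onto, by induction on the sector,
because $\mathcal V\cap X^{[n]}$ is the orthogonal complement in $X^{[n]}$ of the
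spaces $a_+(f)^*X^{[n-1]}$.

It remains to show that $\mathcal V$ is spanned by eigenvectors. For this, let
$\psi\in\mathcal V\cap X^{[n]}$ satisfy $\psi=\varphi(H)\psi$ for some
$\varphi\in C_c^\infty(\RE\setminus\{\epsilon_0,\dots,\epsilon_n\})$. We must
prove that $\psi=0$. Put $\psi_t:=e^{-itH}\psi$.

\emph{Step 1: only soft bosons can escape.} Let $\chi\in C_c^\infty(0,\infty)$
and $\xi:=v\chi(\omega)$. Formula \eqref{pull} and the identity
$a_+(f)\psi_t=0$ give, when tested against smooth functions,
\begin{align*}
 \chi(\omega)\ba\psi_t
 &=e^{-it(\omega+H)}\chi(\omega)\ba\psi
 +i\int_0^te^{-i\tau\omega}\xi\otimes e^{-i\tau H}\sigma_-\psi_{t-\tau}\,d\tau\\
 &=-i\int_0^\infty e^{i\tau\omega}\xi\otimes
 e^{i\tau H}\sigma_-\psi_{t+\tau}\,d\tau .
\end{align*}
By the second formula, this vector is radial in $k$. Identify radial functions
with $L^2((0,\infty),d\omega)\subset L^2(\RE)$ and let $x:=i\partial_\omega$. Then
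$e^{-i\tau\omega}$ translates $x$ by $\tau$, and $\xi$ decays rapidly in $x$. The
second formula gives $\|1_{\{x>R\}}\chi(\omega)\ba\psi_t\|\leq C/R$. The first
gives $\limsup_{t\to\infty}\|1_{\{x<-R\}}\chi(\omega)\ba\psi_t\|\leq C/R$. The
operator $1_{\{|x|\leq R\}}\chi(\omega)$ is compact. Moreover $\psi$ has bounded
energy, so \eqref{pull2} shows that
$\sup_t\|1_{\{\omega>R\}}\ba\psi_t\|\to0$ as $R\to\infty$. Consequently, for all
$\delta',\eta>0$ there is a finite-rank projection
$\pi\leq1_{\{\omega\geq\delta'\}}$ such that
\begin{equation}\label{hard}
 \limsup_{t\to\infty}\,
 \langle\psi_t,\dG(1_{\{\omega\geq\delta'\}}-\pi)\psi_t\rangle\leq\eta .
\end{equation}

\emph{Step 2: induction on the number of soft bosons.} For $\delta>0$ let
$\ba_\delta:=1_{\{\omega<\delta\}}\ba$, and let $\ba_\delta^l$ be its $l$-fold
iterate, with values in $L^2(\RE^{3l})\otimes X^{[n-l]}$. By \eqref{pull},
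\begin{equation}\label{soft}
 \|\ba_\delta e^{-itH}-e^{-itH}\ba_\delta\|
 \leq|t|\bigl(\delta\sqrt n+\|v1_{\{\omega<\delta\}}\|_2\bigr).
\end{equation}
Write $\operatorname{Av}:=\limsup_{T\to\infty}T^{-1}\int_0^T(\cdot)\,dt$ and
\[
 m_l:=\lim_{\delta\to0}\operatorname{Av}\|\ba_\delta^l\psi_t\|^2 .
\]
Then $m_{n+1}=0$ and $m_0=\|\psi\|^2$. We show that $m_{l+1}=0$ implies $m_l=0$.

Given $\eta>0$, choose $\delta'$ with
$\operatorname{Av}\|\ba_{\delta'}^{l+1}\psi_t\|^2\leq\eta$, and then $\pi$ as in
\eqref{hard}. For $\delta<\delta'$ put $\Phi_t:=\ba_\delta^l\psi_t$, and let
$\Gamma(\pi)$ act on the factor $X^{[n-l]}$. From
$1-\Gamma(\pi)\leq\dG(1-\pi)$ we get
\[
 \operatorname{Av}\|(1-\Gamma(\pi))\Phi_t\|^2\leq(1+n^l)\eta .
\]
By Theorem~\ref{point}, $\varphi$ vanishes on the point spectrum of $H_{n-l}$.
Since $\Gamma(\pi)$ has finite rank on $X^{[n-l]}$, the uniform form of the RAGE
theorem \cite[Theorem~XI.115]{RS} provides $U>0$ such that
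\[
 \frac1U\int_0^U\|\Gamma(\pi)e^{-i\tau H}\varphi(H)\Phi\|^2d\tau
 \leq\eta\|\Phi\|^2
\]
for all $\Phi\in L^2(\RE^{3l})\otimes X^{[n-l]}$. By \eqref{soft},
$\Phi_{t+\tau}-e^{-i\tau H}\varphi(H)\Phi_t\to0$ as $\delta\to0$, uniformly in $t$
and in $\tau\in[0,U]$. Hence
\[
 \limsup_{\delta\to0}\operatorname{Av}\|\Gamma(\pi)\Phi_t\|^2
 \leq n^l\eta\|\psi\|^2 .
\]
As $\eta$ is arbitrary, $m_l=0$. By induction $m_0=0$, that is, $\psi=0$.
\end{proof}

\end{document}
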